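\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\mc{\mathcal{C}}
\def\mA{\mathcal{A}}
\def\mB{\mathcal{B}}
\def\mG{\mathcal{G}}
\def\mL{\mathcal{L}}
\def\mW{\mathcal{W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\def\Comment{\medskip\noindent{\bf Comment: }}

\title{A basis of the free $0$-connective vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

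\section{Introduction}

Free vertex algebras exist only after some bound has been imposed, because the locality axiom does not prescribe the order of locality. Roitman \cite{roit1} bounds this order for each pair of generators, and finds bases of the resulting free objects. Hortsch, Kriz and Pultr \cite{hkp} bound the weights instead. They call a graded vertex algebra $V$ {\em $k$-connective} if $V_n=0$ for $n<k$, and prove that these are the algebras over an operad. The dual co-operad $\mc_k$ consists of rational functions subject to one pole condition for every subset of the variables. These conditions are not solved in \cite{hkp}, and the problem of finding a basis of the free algebras is left open in Section 4 there.

\medskip

We solve this problem for $k=0$, which is the setting of all the presentations given in \cite{hkp}. For an arbitrary set $X$ of generators of arbitrary non-negative weights, we construct from trees and Lyndon words an explicit set $\mB$. We show that the correlation functions of the free $0$-connective vertex algebra $F_0X$ form a polynomial ring on explicit rational functions attached to $\mB$. Dually, $F_0X$ has a Poincar\'e-Birkhoff-Witt basis on generators indexed by $\mB$ (Theorem \ref{tmain}). We also get a monomial basis of the operad. Most of the work is caused by repeated generators, for which a basis of the operad is not enough.

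\medskip

The closest earlier results are of two kinds. On the algebraic side, $F_0X$ is a quotient of one of Roitman's algebras, but his bases do not describe the ideal generated by the negative weights. In \cite{roit2}, Roitman builds vertex algebras out of spaces of correlation functions, and shows in certain cases that the weight $0$ part is a polynomial ring. On the geometric side, the components of $\mc_0$ can be interpreted as sections of products of cotangent line bundles on $\overline{M}_{0,m+1}$. Their dimensions follow from the work of Pandharipande \cite{pand} and Lee \cite{lee}, and their characters from that of Givental \cite{giv}. Polishchuk and Rains \cite{pr} gave a presentation of the ring of sections. We therefore claim no novelty for the numerical consequences of our theorem. What is new is the basis, and our proofs do not use this geometry.

\medskip

We do not obtain a basis for $k<0$. We do show that the theorem fails, in the form stated, for every $k<0$. We also show that the co-operads $\mc_k$ with $k<0$ have the spaces of invariants of binary forms among their components, so that computing their dimensions is $\#P$-hard.

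\medskip

Section \ref{s2} sets up a calculus of trees for correlation functions. Section \ref{s3} contains the main results, and Section \ref{s4} treats examples and negative $k$. Some standard facts on rational functions attached to trees are collected in the Appendix (Section \ref{sapp}).

\section{Correlation functions and trees}
\label{s2}

Our vertex algebras are defined over $\C$, have no odd part, and are $\Z$-graded by weight. We write $\partial=L_{-1}$ and use the basic identities of \cite{kac} freely. Let $k\le 0$, and let $X$ be a set with integer weights $w(x)\ge k$. The free $k$-connective vertex algebra $F_kX$ is graded by weight and by multidegree in $X$, and duals are always graded duals. We can argue one multidegree at a time, so $X$ may be assumed finite.

A {\em coloured set} is a finite set $I$ with a map $i\mapsto x_i$ to $X$. For $S\subseteq I$ put $w_S=\sum_{i\in S}w(x_i)$. Let
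$$\mc(I)=\C[z_i,\,(z_i-z_j)^{-1}\;|\;i,j\in I,\ i\ne j],$$
and give a homogeneous $f\in\mc(I)$ the weight $w_I+\deg f$. Let $\ord_Sf$ be the order of $f$ in $\epsilon$ after the substitution $z_i=t+\epsilon u_i$, $i\in S$. Put
\begin{equation}\label{eck}
\mc_k(I)=\{f\in\mc(I)\;|\;\ord_Sf\ge k-w_S\text{ for all }\emptyset\ne S\subseteq I\}.
\end{equation}
The next lemma is the form of the theorem of \cite{hkp} which we shall need.

\begin{lemma}\label{ldual}
The map $\phi\mapsto\phi(\prod_{i\in I}x_i(z_i)1)$ identifies the part of $(F_kX)^*$ having the multidegree of $I$ with $\mc_k(I)^{\Aut I}$.
\end{lemma}

\begin{proof}
Take an even $N\ge0$ with $N\ge 2w(x)-k$ for all $x$. Then $F_kX$ is the quotient of the free vertex algebra $F$ with constant locality bound $N$ by the ideal generated by the weights $<k$. Correlation functions embed the relevant part of $F^*$ into
$$\prod_{i<j}(z_i-z_j)^{-N}\,\C[z_i\,|\,i\in I]^{\Aut I}.$$
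By \cite[Theorem 1 and its corollary]{roit1}, the dimensions of $F$ are given by the same numbers of coloured partitions as those of this space. So the embedding is onto.

The ideal is spanned by the elements $x_{i_1}(n_1)\cdots x_{i_p}(n_p)\partial^jv$ with $v$ of weight $<k$. If $f$ is the correlation function of $\phi$, then
$$\phi\Big(\prod_{i\notin S}x_i(z_i)\;e^{t\partial}\prod_{i\in S}x_i(\epsilon u_i)1\Big)$$
is an expansion of $f$ at $z_i=t+\epsilon u_i$, $i\in S$. In it, the elements $v$ of weight $e$ are collected by the power $\epsilon^{e-w_S}$. Hence $\phi$ kills the ideal exactly when $f\in\mc_k(I)$.
\end{proof}

\Comment
In \cite[Section 3]{hkp}, the conditions \eqref{eck} are phrased using a filtration whose terms of negative index are $0$. For $k<0$ this has to be replaced by the order of vanishing. For instance, $z_1-z_2\in\mc_{-1}(\{1,2\})$ when both weights are $-1$.

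\medskip

Until Section \ref{s4} we take $k=0$.

\begin{definition}
Trees and symbols are defined by simultaneous recursion. A {\em tree} $T$ consists of a root, coloured by some $x\in X$, and an unordered finite family of symbols $t_1,\dots,t_p$ of negative level, its {\em branches}, such that
$$|T|:=w(x)+\lev t_1+\dots+\lev t_p\ge0.$$
A {\em symbol} is an expression $T^{(n)}$, where $T$ is a tree and $n\ge0$. Its {\em level} is $\lev T^{(n)}=|T|-n-1$. A {\em letter} is a symbol of level $\ge0$. We write $U+t$ for the tree $U$ with an additional branch $t$.

A {\em configuration} is a connected graph without cycles, with oriented edges, whose {\em nodes} are symbols. Its level is the sum of the levels of the nodes. It is {\em admissible} if all nodes are letters, except for at most one node of level $-1$. The {\em size} of any of these objects is its total number of coloured vertices.
\end{definition}

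For an oriented spanning tree $\Gamma$ of the complete graph on $I$, let $\omega_\Gamma$ be the product of $(z_i-z_j)^{-1}$ over its edges $i\to j$. Let $\mA(I)$ be the span of the $\omega_\Gamma$, and put
$$\mL(I)=\mA(I)\otimes\C[\lambda_i\,|\,i\in I],\qquad \lambda_S=\sum_{i\in S}\lambda_i,\qquad\lambda=\lambda_I.$$
We give $\omega\otimes P$ the level $w_I-\#I-\deg P$.

Consider a configuration with vertex set $I$. Every $v\in I$ is the root of exactly one symbol $T_v^{(n_v)}$, which is a node or an iterated branch. Let $S_v$ be the vertex set of that symbol. Let $\Gamma$ consist of an edge from the root of each branch to its parent, together with the edges of the configuration, drawn between the roots of the nodes. We identify the configuration with the element
$$\omega_\Gamma\otimes\prod_{v\in I}\lambda_{S_v}^{n_v}\in\mL(I),$$
which has the same level.

Let $\mW_d(I)$ be spanned by the configurations of letters of level $d$ if $d\ge0$, and by the single symbols of level $d$ if $d<0$. Put
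$$\mW(I)=\bigoplus_{d\ge-1}\mW_d(I),\qquad \mW_+(I)=\bigoplus_{d\ge0}\mW_d(I).$$

Suppose an admissible configuration with at least two nodes has a node $t=T^{(|T|)}$ of level $-1$. Let $y,y'$ run through the neighbours of $t$, and let $z_t,z_y$ denote the variables of the roots. Then
\begin{equation}\label{epf}
\prod_y\frac1{z_t-z_y}=\sum_y\frac1{z_t-z_y}\prod_{y'\ne y}\frac1{z_y-z_{y'}}.
\end{equation}
If $y=U^{(n)}$ and $t$ have vertex sets $A$ and $B$, we also have $\lambda_A^n=(\lambda_{A\cup B}-\lambda_B)^n$. Together these give the {\em contraction rule}. The configuration is the sum, over the neighbours $U^{(n)}$ of $t$ and over $0\le i\le n$, of $\pm(-1)^i\binom ni$ times the configuration in which the edge between $t$ and $U^{(n)}$ is contracted to the node
\begin{equation}\label{econ}
\big(U+T^{(|T|+i)}\big)^{(n-i)}.
\end{equation}
The sign $\pm$ is the orientation of the contracted edge. Since $i\le n<|U|$, \eqref{econ} is a symbol, and its level is $\lev U^{(n)}-1\ge-1$. So the new configurations are admissible. Repeating the rule, we see that all admissible configurations lie in $\mW(I)$. In particular $\lambda\mW_+(I)\subseteq\mW(I)$, and we may define
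$$\mG(I)=\mW(I)/\lambda\mW_+(I).$$
Multiplication by $\lambda$ is injective, and it maps $\mW_d$ onto $\mW_{d-1}$ for $d<0$. Therefore
\begin{equation}\label{edim}
\dim\mW_d(I)=\sum_{e\ge d}\dim\mG_e(I)\qquad\text{for all }d\in\Z.
\end{equation}

\begin{lemma}\label{lind}
The symbols of negative level on $I$ are linearly independent. For $d\ge0$, $\mW_d(I)$ is the direct sum, over all ways of covering $I$ by disjoint letters of total level $d$, of the spaces $\mA(J)$, where $J$ is the set of roots of the letters.
\end{lemma}

\begin{proof}
We use induction on $\#I$, and may assume $\#I\ge2$. It suffices to consider a linear relation of level $d\ge-1$. For $I=A\sqcup B$, the operation $\cut_A$ of the Appendix gives a map $\mL(I)\to\mL(A)\otimes\mL(B)$. It deletes the edge between $A$ and $B$ if there is just one, and gives $0$ otherwise. If that edge joins an iterated branch to its parent, then in every term the tensor factor of the branch has negative level. The other factor then has level $\ge d+1\ge0$.

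So the component of $\cut_A$ in which both levels are $\ge0$ cuts only edges between nodes. By induction and Lemma \ref{lapp}(3), the relation has no terms with more than one node.

Now let $A$ be the vertex set of a branch of the largest size occurring in the relation. Take the component of $\cut_A$ whose first factor has negative level. By the choice of $A$, only symbols $(U+T^{(p)})^{(n)}$ in which $T$ has vertex set $A$ contribute, and such a symbol is sent to
$$\lambda_A^p(\lambda_A+\lambda_B)^n\;T^{(0)}\otimes U^{(0)}.$$
This is a combination of the tensors $T^{(p+i)}\otimes U^{(n-i)}$, which are independent by induction. For fixed $T$ and $U$, the sum $p+n$ is fixed, and the polynomials $\lambda_A^p(\lambda_A+\lambda_B)^n$ are independent. Hence these symbols do not occur in the relation, a contradiction.
\end{proof}

When $I$ is omitted from the notation, we mean the direct sum of the $\Aut I$-coinvariants over the isomorphism classes of non-empty coloured sets. In other words, the vertices keep their colours but lose their names. This operation is exact, so \eqref{edim} remains true in each multidegree.

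To describe $\mG$, we need a preferred place in a tree which does not refer to names of vertices. For this we use a version of the register number of Ershov and Sethi-Ullman \cite{su}.

\begin{definition}
The {\em rank} $\rk T$ is the least $\rho\ge0$ such that the branches of $T$ can be given distinct labels from $\{1,\dots,\rho\}$, each label being at least the rank of its branch. Here $\rk T^{(n)}=\rk T$. A tree is a {\em core} if all its branches have smaller rank than itself.
\end{definition}

The definition gives at once
\begin{equation}\label{erk}
\begin{gathered}
0\le\rk(U+t)-\max(\rk U,\rk t)\le1,\\
\rk(U+t)=\rk t\iff\rk U<\rk t.
\end{gathered}
\end{equation}
So a tree which is not a core has exactly one branch of its own rank. We define its {\em depth} as $1$ plus the depth of that branch, cores having depth $0$. If adding branches to a tree does not change the rank, then the added branches have smaller rank, and the depth does not change either.

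A configuration has {\em type} $(\rho,r)$ if the largest rank of a node is $\rho$ and is attained $r$ times. We order types lexicographically. By \eqref{erk}, contraction never lowers the type. Let $\mW^{\rho,r}$ be spanned by the admissible configurations of type $\ge(\rho,r)$. This is a sum of summands from Lemma \ref{lind}, and $\lambda\mW_+^{\rho,r}\subseteq\mW^{\rho,r}$. Put
$$M_\rho=\mW^{\rho,1}/\mW^{\rho,2}.$$

A {\em word} is a sequence of symbols $y_1\cdots y_s$ in which $y_1$ has maximal rank. We regard it as a configuration, with an edge from each $y_i$, $i>1$, to the nearest preceding symbol of rank $\ge\rk y_i$. For a given set $J$ of nodes and a given first node, the words form a basis of $\mA(J)$. To see this, apply Lemma \ref{lapp}(2) to the set $A$ made of $y_1$ and the nodes of largest rank among the others, and then use Lemma \ref{lapp}(1) and induction.

Thus $M_\rho$ has a {\em word basis}. It consists of the words of type $(\rho,1)$ which are made either of letters, or of a single symbol of level $-1$.

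\begin{definition}
A {\em standard $\rho$-word} is a word $T^{(0)}y_2\cdots y_s$, $s\ge1$, where $T$ is a core of rank $\rho$ and the $y_i$ are letters of rank $<\rho$. We denote the set of these words by $H_\rho$.
\end{definition}

Call an admissible configuration {\em pointed} if one node is distinguished and all the others are letters. Its {\em remainder} is the pair (total size, total level) of the other nodes. Remainders are ordered lexicographically. An {\em extension} of a tree is obtained by adding zero or more branches to it.

\begin{lemma}\label{lred}
Let $C$ be a pointed configuration of type $\tau$. The following hold modulo $\lambda\mW_+^\tau$.
\begin{enumerate}
\item[(a)] Suppose the distinguished node is $T^{(n)}$ with $n>0$. Then $C$ is a combination of pointed configurations of type $\ge\tau$ and smaller remainder, with distinguished nodes $E^{(0)}$, where $E$ is an extension of $T$.
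\item[(b)] Suppose the distinguished node is $(U+T^{(|T|+n)})^{(0)}$. Form $C^\flat$ by replacing it with the letter $U^{(n)}$, and attaching to that letter a new distinguished node $T^{(|T|)}$. Then $C$ is $\pm C^\flat$ plus a combination of pointed configurations of type $\ge\tau$ and smaller remainder, with distinguished nodes $E^{(0)}$, where $E$ is an extension of some $U+T^{(p)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replacing $T^{(n)}$ by $T^{(n-1)}$ gives a configuration of letters $C'$. The difference $\lambda C'-C$ is the sum of the configurations obtained from $C'$ by raising the exponent of one of the other nodes. In each of them, apply the contraction rule as long as there is an undistinguished node of level $-1$. If a branch is added to the distinguished node, the size of the remainder drops. If not, its size is unchanged and its level drops. In both cases the exponent of the distinguished node is now $<n$, and we repeat.

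(b) Apply the contraction rule to $C^\flat$. The term $i=n$ of \eqref{econ} gives $\pm C$, and (a) applies to the others.
\end{proof}

\begin{proposition}\label{pfree}
The elements $\lambda^jh$ of level $\ge-1$, with $h\in H_\rho$ and $j\ge0$, form a basis of $M_\rho$.
\end{proposition}

\begin{proof}
Levels are bounded above in each multidegree. So for spanning, it is enough to show that $H_\rho$ spans $M_\rho$ modulo the image of $\lambda$. Take a pointed configuration of type $(\rho,1)$ whose distinguished node $T^{(n)}$ has rank $\rho$. We use induction on the depth of $T$, and then on the remainder. If $n>0$, apply Lemma \ref{lred}(a). If $n=0$ and $T$ is a core, we have a combination of standard words. Otherwise apply Lemma \ref{lred}(b) to the branch of rank $\rho$. By \eqref{erk}, $C^\flat$ has type $(\rho,1)$ and smaller depth.

It remains to count. Fix a multidegree and a level $\ge-1$. Let $\Omega$ be the finite set of all words $T^{(n)}y_2\cdots y_s$ with this multidegree and level in which $\rk T=\rho$, $n\ge0$ is arbitrary, and the $y_i$ are letters of rank $<\rho$. The words in which $T$ is a core correspond to the pairs $(j,h)$. The word basis is the complement in $\Omega$ of the words with $s\ge2$ and $\lev T^{(n)}<0$. By \eqref{erk}, the map
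$$T^{(|T|+a)}\,U^{(b)}\,y_3\cdots y_s\;\longmapsto\;\big(U+T^{(|T|+b)}\big)^{(a)}y_3\cdots y_s\qquad(a\ge0)$$
is a bijection from the latter words to the words in $\Omega$ whose first tree is not a core. So our spanning set has as many elements as the word basis.
\end{proof}

When the vertices have names, the same proof gives a simpler statement. Fix $b\in I$, and declare that a tree has rank $1$ if it contains $b$, and rank $0$ otherwise. Every configuration on $I$ then has type $(1,1)$. The second line of \eqref{erk} holds when $\rk t=1$, which is the only case used. The cores of rank $1$ are the trees with root $b$. Hence:
\begin{equation}\label{eroot}
\parbox{4in}{$\mG(I)$ has a basis consisting of the chains $T^{(0)}y_2\cdots y_s$, where $T$ is a tree with root $b$ and the $y_i$ are letters.}
\end{equation}

\section{The main results}
\label{s3}

The algebra $F_0X\otimes F_0X$ is $0$-connective. So $x\mapsto x\otimes1+1\otimes x$ extends to a homomorphism $\Delta:F_0X\to F_0X\otimes F_0X$, which makes $(F_0X)^*$ a commutative algebra. By Lemma \ref{ldual}, a function in $\mc_0(I)$ defines an element of $(F_0X)^*$ by summation over $\Aut I$. Under this convention the product in $(F_0X)^*$ is the product of functions in disjoint sets of variables.

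Let $\bar z$ denote the mean of the variables $z_i$, $i\in I$, and define
$$\ev:\mL(I)\to\mc(I),\qquad\omega\otimes P(\lambda_i)\mapsto P(\partial/\partial z_i)\,\omega.$$
This map kills $\lambda\mL(I)$, and it takes elements of level $d$ to translation invariant functions of weight $d+1$.

\begin{theorem}\label{tpoly}
For every coloured set $I$, the maps $g\otimes t^j\mapsto\bar z^j\ev(g)$ and multiplication give an isomorphism
\begin{equation}\label{eiso}
\bigoplus_{\pi}\bigotimes_{J\in\pi}\big(\mG(J)\otimes\C[t]\big)\longrightarrow\mc_0(I),
\end{equation}
where $\pi$ runs through the partitions of $I$. Consequently $(F_0X)^*\cong\Sym(\mG\otimes\C[t])$.
\end{theorem}

\begin{proof}
We first check that $\ev(C)\in\mc_0(I)$ when $C$ is a configuration of letters or a symbol of level $-1$. The function $\ev(C)$ is a combination of products of factors $(z_i-z_j)^{-1}$, and we charge each factor to $i$ or to $j$.

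A branch $t=T^{(p)}$ contributes $p+1=|T|-\lev t$ factors along the edge to its parent. Charge $|T|$ of them to the root of $T$, and the rest to the parent. Next, fix one node, and charge each edge of the configuration to its end farther from that node. Finally, the exponent of a node $T^{(n)}$ produces $n$ further factors involving its root, and we charge them to that root. A letter has $n+1\le|T|$, and a single symbol with $n>0$ has $\ev(C)=0$. So each vertex $i$ is charged at most $w(x_i)$ times, and therefore $\ord_S\ev(C)\ge-w_S$. These inequalities survive multiplication by polynomials and products in disjoint variables, so \eqref{eiso} is defined.

The chains in \eqref{eroot} do not involve $\lambda_b$. Hence $\mG(J)\to\mL(J)/\lambda\mL(J)$ is injective, and by Lemma \ref{linj} so is \eqref{eiso}.

For surjectivity we bound the dimension of the target. Both sides depend only on the weights, so we may assume that the colours in $I$ are distinct. Let $R\subseteq F_0X$ be the span of the elements obtained from $X$ by $\partial$ and the products $a(n)b$, $n\ge0$. We claim that
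\begin{equation}\label{ebound}
\dim\,(R/\partial R)(I)_{e+1}\le\dim\mG_e(I),
\end{equation}
where the left hand side refers to multidegree $I$ and weight $e+1$.

We use induction on $\#I$. Fix $b\in I$. By skew symmetry and the commutator formula, $R(I)$ is spanned modulo $\partial R$ by the elements $x_{i_1}(n_1)\cdots x_{i_p}(n_p)x_b$ with all $n_i\ge0$. The operators $r(n)$ with $r\in R$ and $n\ge0$ span a Lie algebra. As $(\partial r)(n)=-nr(n-1)$, it suffices to let $r$ run through representatives of a basis of $R/\partial R$. By induction and \eqref{edim}, the part of this Lie algebra of multidegree $J\subsetneq I$ and weight $d$ has dimension at most $\dim\mW_d(J)$.

Apply the Poincar\'e-Birkhoff-Witt theorem, placing the operators of negative weight on the right. A monomial whose negative weights add up to less than $-w(x_b)$ kills $x_b$. So the left hand side of \eqref{ebound} is at most the number of ways to partition $I\setminus\{b\}$ and choose a basis element of some $\mW_d(J)$ for each part $J$, so that the negative levels add up to at least $-w(x_b)$ and all the levels add up to $e+1-w(x_b)$. The chosen elements of negative level are the branches of a tree with root $b$. By Lemma \ref{lind}, a given set of $s$ letters accounts for $\sum\prod(s_i-1)!=s!$ choices of the other elements, where the sum is over the partitions of this set and the $s_i$ are the sizes of the parts. So we have counted the chains in \eqref{eroot}, and \eqref{ebound} follows.

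Finally, $F_0X$ is spanned by the ordered products $r_1(-j_1-1)\cdots r_p(-j_p-1)1$, with $j_i\ge0$ and with the $r_i$ among the representatives chosen above. By Lemma \ref{ldual} and \eqref{ebound}, in each weight the dimension of $\mc_0(I)$ is at most that of the source of \eqref{eiso}. So \eqref{eiso} is bijective, and the last statement follows by taking coinvariants.
\end{proof}

\Comment
All the inequalities in this proof are thus equalities, and this yields a monomial basis of the operad. Order $I$, and let $b$ be its least element. Define $Q(I)$ recursively as the set of monomials $r_1(n_1)\cdots r_p(n_p)x_b$, where $n_i\ge0$, $r_i\in Q(J_i)$, and the $J_i$ partition $I\setminus\{b\}$. The operators are arranged by decreasing weight, ties being decided by $\min J_i$, and their negative weights must add up to at least $-w(x_b)$. Then the products $r_1(-j_1-1)\cdots r_p(-j_p-1)1$, where $j_i\ge0$, $r_i\in Q(J_i)$, and the $J_i$ partition $I$ with $\min J_1<\dots<\min J_p$, form a basis of $\mc_0(I)^*$.

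\medskip

We now construct a basis of $\mG$ with no restriction on repeated colours. It has two kinds of elements.

\begin{definition}
A standard $(\rho+1)$-word is {\em split} if it can be written as $(U+t)^{(0)}y_2\cdots y_s$ so that $\rk U=\rk t=\rho$ and, when the sequence $U,y_2,\dots,y_s$ is cut before each term of rank $\rho$, no piece has larger size than $t$. The branch $t$ is then the unique largest one, and its size is the {\em width} of the word. Standard $0$-words are not split.
\end{definition}

Call the basis elements $\lambda^jh$ of Proposition \ref{pfree} {\em $\rho$-blocks}. Fix a total order on $H_\rho$. Order the $\rho$-blocks first by size, then by level, with the {\em lower} level counting as larger, and then by $h$. Multiplication by $\lambda$ preserves this order, and makes each block of level $\ge0$ larger.

A string $W=\alpha_1\cdots\alpha_r$ of $\rho$-blocks is {\em Lyndon} if it is lexicographically larger than each of its proper rotations. The standard bracketings $[W]$ of the Lyndon strings form a basis of the free Lie algebra on $M_\rho$. Moreover, $[W]$ is $W$ plus a combination of smaller rearrangements of $W$ (\cite[Chapter 5]{reut}, with the order reversed).

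\begin{definition}
A Lyndon string $W=\alpha_1\cdots\alpha_r$ is {\em regular} if $r\ge2$ and $\alpha_2,\dots,\alpha_r$ have level $\ge0$. If $\alpha_1$ has level $\ge0$ too, then
$$\delta W=(\lambda\alpha_1)\alpha_2\cdots\alpha_r$$
is again regular. A regular string is {\em reduced} if it is not of the form $\delta W$ with $W$ regular.
\end{definition}

Suppose that at most one of $\alpha_1,\dots,\alpha_r$ has level $-1$. We define $\langle\alpha_1\cdots\alpha_r\rangle\in\mW$ by expanding each $\alpha_i$ in the word basis of $M_\rho$ and concatenating the words. The expansion is a finite computation with the contraction rule. We extend $\langle\;\rangle$ linearly.

\begin{definition}
The set $\mB$ consists, for all $\rho\ge0$, of the standard $\rho$-words which are not split, and of the elements $\langle[W]\rangle$, where $W$ is a reduced string of $\rho$-blocks.
\end{definition}

\begin{theorem}\label{tbasis}
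$\mB$ is a basis of $\mG$.
\end{theorem}

The proof is in the spirit of Lazard elimination \cite{reut}. The cancellation of the split words is modelled on Otter's passage from rooted to unrooted trees \cite{otter}.

\begin{proof}
Fix a multidegree. We first count the elements of a level $d\ge-1$. We have $\dim\mG_d=\dim\mW_d-\dim\mW_{d+1}$. By Proposition \ref{pfree}, the quotient $M_\rho$ contributes to this difference the number of standard $\rho$-words of level $d$.

By Lemma \ref{lind} and Lemma \ref{lapp}(2),(4), the quotient $\mW^{\rho,2}/\mW^{\rho+1,1}$ is the part of length $\ge2$ of the free Lie algebra on the $\rho$-blocks of level $\ge0$. So it contributes $e_d-e_{d+1}$, where $e_d$ is the number of regular strings of level $d$ with $\lev\alpha_1\ge0$.

The remaining regular strings are all the strings with $r\ge2$ in which $\lev\alpha_1=-1$, while the other blocks have level $\ge0$ and size at most that of $\alpha_1$. Their number $s_d$ does not change if we use the word basis of $M_\rho$ in place of the blocks. Concatenating the words, we then get exactly the configurations $C^\flat$ of Lemma \ref{lred}(b), where $C$ is a split $(\rho+1)$-word. So there are $s_d$ split $(\rho+1)$-words, and $e_d+s_d-e_{d+1}$ reduced strings. Summing over $\rho$, we find that $\mB$ has $\dim\mG_d$ elements of level $d$.

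It remains to show that the space $K=\operatorname{span}\mB+\lambda\mW_+$ is all of $\mW$. We shall prove that
\begin{equation}\label{estep}
\mW^{\rho+1,2}\subseteq K\quad\text{implies}\quad\mW^{\rho,2}\subseteq K.
\end{equation}
Ranks are bounded in our multidegree, so this gives $\mW^{0,2}\subseteq K$. Proposition \ref{pfree} for $\rho=0$ then finishes the proof.

Assume $\mW^{\rho+1,2}\subseteq K$. By a {\em comb} we mean an admissible configuration of type $(\rho,r)$, $r\ge2$, whose nodes of rank $\rho$, the {\em heads}, span a connected subgraph. Deleting the edges between heads leaves $r$ configurations of type $(\rho,1)$, the {\em teeth}. The {\em width} of the comb is the largest size of a tooth. By Lemma \ref{lapp}(2), every admissible configuration of type $(\rho,r)$, $r\ge2$, is a combination of combs with the same nodes.

By Proposition \ref{pfree} for $\rho+1$, \eqref{estep} will follow if we show that all combs and all split $(\rho+1)$-words lie in $K$. We use induction on the width $a$, and assume the claim for all widths $<a$.

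\medskip
{\em Step 1. Let $C$ be a pointed configuration of type $(\rho+1,1)$. Suppose the tree $T$ of its distinguished node is a core of rank $\rho+1$ whose branches all have size $<a$. Then $C\in K$.}

By Lemma \ref{lred}(a), $C$ is congruent modulo $K$ to a combination of standard $(\rho+1)$-words whose cores $E$ are extensions of $T$. Those which are not split lie in $\mB$. If one is split, with $E=U+t$, then $t$ is not one of the added branches, since otherwise $U$ would be an extension of $T$ and have rank $>\rho$. So its width is $<a$, and it lies in $K$.

\medskip
{\em Step 2. The combs of width $\le a$ lie in $K$.}

We use downward induction on the number $r$ of teeth. Consider a comb of width $\le a$ with $r$ teeth, in which a tooth $D$ contains a node $t$ of level $-1$ and size $<a$. The condition on the size is automatic if $D$ has other nodes. The contraction rule at $t$ produces three kinds of terms.
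\begin{enumerate}
\item[(i)] The node $t$ is merged into a head, and the result has rank $\rho+1$. This includes every contraction of an edge between heads. The new tree is a core with branches of size $<a$, so the term lies in $K$ by Step 1.
\item[(ii)] Two nodes which are not heads are merged into a node of rank $\rho$. Applying Lemma \ref{lapp}(2) to what has become of $D$, we get combs of width $\le a$ with $r+1$ teeth. These lie in $K$.
\item[(iii)] The other terms are the combs obtained by replacing $D$ with the terms of type $(\rho,1)$ in the contraction rule for $D$ alone. The coefficients are the same.
\end{enumerate}
Repeating this, we see that modulo $K$ any tooth may be replaced by the expansion of its class in the word basis of $M_\rho$. We also see that a comb with a tooth of level $-1$ and size $<a$ lies in $K$. Indeed, we may take that tooth to be a single node, and then only terms of kind (i) occur.

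By Lemma \ref{lapp}(4), it now suffices to show that $\langle[W]\rangle\in K$ for each Lyndon string $W$ of $r$ blocks of size $\le a$, at most one of which has level $-1$. We use induction on the lexicographic order.

If $W$ is not regular, it has a block of level $-1$ which is not its largest block. That block has size $<a$, so $\langle[W]\rangle\in K$. If $W$ is reduced, then $\langle[W]\rangle\in\mB$. Otherwise $W=\delta W'$ with $W'$ regular. Let $\Lambda$ be the derivation which acts on blocks as multiplication by $\lambda$. By what we have proved about teeth,
$$\langle\Lambda[W']\rangle\equiv\lambda\langle[W']\rangle\equiv0\pmod K.$$
Since $\lambda$ preserves the order of blocks and makes each of them larger, the largest string in the Lie polynomial $\Lambda[W']$ is $\delta W'=W$, with coefficient $1$. So $\Lambda[W']$ is $[W]$ plus a combination of bracketings of smaller Lyndon strings of the kind considered. Hence $\langle[W]\rangle\in K$.

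\medskip
{\em Step 3. The split $(\rho+1)$-words of width $a$ lie in $K$.}

Let $C=(U+t)^{(0)}y_2\cdots y_s$ be such a word. We use induction on its remainder, and apply Lemma \ref{lred}(b) to the branch $t$. The configuration $C^\flat$ is a comb of width $a$, so it lies in $K$ by Step 2. Modulo $\mW^{\rho+1,2}$, the other terms are combinations of standard $(\rho+1)$-words of smaller remainder. Their cores are extensions of trees of rank $\rho+1$ with branches of size $\le a$. As in Step 1, those which are split have width $\le a$. So they all lie in $K$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{tmain}
Let $X$ be any set with weights $w(x)\ge0$. Then $(F_0X)^*$ is the polynomial algebra on the correlation functions
$$f_{\beta,j}=\frac{\bar z^j}{j!}\ev(\beta),\qquad\beta\in\mB,\ j\ge0.$$
Let $v_\beta\in F_0X$ be the vector, of weight $\lev\beta+1$, on which $f_{\beta,0}$ takes the value $1$ and all other monomials in these functions vanish. Then for any total order on the pairs $(\beta,j)$, the elements
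\begin{equation}\label{epbw}
v_{\beta_1}(-j_1-1)\cdots v_{\beta_p}(-j_p-1)1,\qquad p\ge0,\quad(\beta_1,j_1)\le\dots\le(\beta_p,j_p),
\end{equation}
form a basis of $F_0X$.
\end{theorem}

\begin{proof}
The first statement combines Theorems \ref{tpoly} and \ref{tbasis}. The transpose of $\partial$ is the derivation $\sum\partial/\partial z_i$. It sends $f_{\beta,j}$ to $f_{\beta,j-1}$, and $f_{\beta,0}$ to $0$. So $\partial^jv_\beta$ is the vector dual to $f_{\beta,j}$ in the basis of monomials. In particular it is primitive for $\Delta$.

Up to a non-zero factor, \eqref{epbw} equals $u_1(-1)\cdots u_p(-1)1$ with $u_i=\partial^{j_i}v_{\beta_i}$. Since $\Delta$ is a homomorphism, the iterated coproduct of this element is the sum over all ways of distributing the $u_i$ among the tensor factors. Hence monomials of degree $>p$ in the $f_{\beta,j}$ vanish on it, and the only monomial of degree $p$ which does not is $\prod f_{\beta_i,j_i}$. So in each multidegree and weight, the elements \eqref{epbw} are paired with the monomials by an invertible triangular matrix.
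\end{proof}

\begin{corollary}\label{cchar}
Let $x^T$ be the product of the colours of the vertices of a tree $T$, and let $q$ record the weight. The character of $F_0X$ is
$$\Big(1-\sum_Tx^T\,\frac{1-q^{|T|}}{1-q}\Big)\prod_T\prod_{j\ge0}\frac1{1-x^Tq^j}.$$
\end{corollary}

\begin{proof}
By \eqref{edim}, in each multidegree the number of functions $f_{\beta,j}$ of weight $n\ge0$ is $\dim\mW_{-1}-\dim\mW_n$. The space $\mW_{-1}$ has one basis element for each tree. By Lemmas \ref{lind} and \ref{lapp}(4), $\mW_+$ is isomorphic to the free Lie algebra on the letters. So $\Sym\mW_+$ has the character of the tensor algebra on the letters, which is the inverse of the first factor.
\end{proof}

\Comment
Here is the link with moduli of curves. Let $I=\{1,\dots,m\}$, $m\ge2$, and write $w_i=w(x_i)$. Let $L_0,\dots,L_m$ be the cotangent line bundles on $\overline M_{0,m+1}$, the point with index $0$ being $\infty$. A translation invariant function $f$ of weight $n$ is a rational section of $L_0^{n-w_I}$, of order $\ord_Sf$ along the boundary divisor $D_S$. Since $L_0\otimes L_i=\mathcal O(\sum_{S\ni i}D_S)$, the translation invariant part of $\mc_0(I)$ of weight $n\ge0$ is $H^0(L_0^n\otimes L_1^{w_1}\otimes\dots\otimes L_m^{w_m})$.

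The higher cohomology of these bundles vanishes \cite{pand}, so Corollary \ref{cchar} is a form of Givental's description of the big $J$-function of a point \cite{giv}. Lee's formula \cite{lee} for the Euler characteristics gives
\begin{equation}\label{elee}
\dim\mc_0(I)_n=\sum_{b_0+\dots+b_m\le m-2}\frac{(m-2)!}{(m-2-\sum b_i)!\;b_0!\cdots b_m!}\binom{n+1}{b_0+1}\prod_{i=1}^m\binom{w_i}{b_i}.
\end{equation}

\section{Examples, and the case of negative connectivity}
\label{s4}

\begin{example}
Let $X=\{x\}$ with $w(x)=1$. The trees are chains, and the only letter is $x^{(0)}$, which we abbreviate to $x$. All standard $1$-words are split, and the reduced strings are $(\lambda x)x\cdots x$. So $F_0X$ is freely generated, in the sense of \eqref{epbw}, by $x$ and by one element of weight $0$ in each degree $m\ge2$.
\end{example}

\begin{example}
Let $X=\{x\}$ with $w(x)=2$. The $0$-blocks are $\alpha_j=\lambda^jx^{(0)}$ for $j=0,1,2$. The reduced strings of size $\le3$, with the weights of the corresponding generators, are
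$$\begin{array}{c|c|c|c|c|c}
\alpha_1\alpha_0&\alpha_2\alpha_1&\alpha_1\alpha_0\alpha_0&\alpha_1\alpha_1\alpha_0&\alpha_2\alpha_0\alpha_1&\alpha_2\alpha_1\alpha_1\\ \hline
2&0&3&2&1&0
\end{array}$$
The first two correspond to $x(1)x$ and $x(3)x$. The standard words of size $\le3$ which are not split are $x^{(0)}$, and $(x+x^{(2)}+x^{(2)})^{(0)}$, which gives a second generator of degree $3$ and weight $0$.
\end{example}

One would like to have Theorem \ref{tmain} for all $k\le0$. In that form it is false. If $k<0$ and $X$ contains two different elements $x_1,x_2$, then $(z_1-z_2)^{k-w(x_1)-w(x_2)}$ lies in $\mc_k$, so $F_kX$ is non-zero in weight $k$. A basis of the form \eqref{epbw} would then involve a generator of negative weight, and its powers would violate $k$-connectivity. The following result shows what a uniform answer would have to include.

\begin{proposition}\label{pneg}
Let $I=\{1,\dots,m\}$, $m\ge3$, and let $w(x_i)=-d_i$, where $0\le d_i\le c$ and $\sum d_i=2c$. Then the part of weight $-c$ of $\mc_{-c}(I)$ is
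$$\big(\Sym^{d_1}\C^2\otimes\dots\otimes\Sym^{d_m}\C^2\big)^{SL_2},$$
where the tensor product is realized as the polynomials of degree $\le d_i$ in each $z_i$.
\end{proposition}

\begin{proof}
A function $f$ of weight $-c$ has degree $c$. The condition \eqref{eck} for $S=I$ reads $\ord_If\ge c$, which says that $f$ is translation invariant. For such $f$ we have $\ord_Sf=c-\deg_{I\setminus S}f$, where $\deg_A$ is the degree in the variables $z_i$, $i\in A$. So the other conditions become
\begin{equation}\label{edeg}
\deg_Af\le\sum_{i\in A}d_i\qquad\text{for }A\subsetneq I.
\end{equation}
The $SL_2$-invariants are the highest weight vectors of weight zero, that is, the translation invariant polynomials whose total degree is half the sum of the bounds on the partial degrees. They clearly satisfy \eqref{edeg}.

Conversely, let $f$ satisfy \eqref{edeg}. For large $N$, the product $f\prod_{i<j}(z_i-z_j)^N$ is a translation invariant polynomial of degree $\le d_i+N(m-1)$ in $z_i$, and its total degree is half the sum of these bounds. It is therefore an invariant, which gives $f(z)=\prod z_i^{d_i}\cdot f(-1/z_1,\dots,-1/z_m)$. Hence $\deg_Af=\sum_{i\in A}d_i-\ord_Af$. Now \eqref{edeg} for $A=\{i,j\}$ shows that $f$ has no pole along $z_i=z_j$. So $f$ is a polynomial, and thus an invariant.
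\end{proof}

For a single generator of weight $-d$, Lemma \ref{ldual} turns this into the space of invariants of degree $m$ of the binary form of order $d$, with $k=-md/2$. A basis of $F_kX$ for all $k$ would therefore include bases of all these spaces.

\begin{corollary}
Computing $\dim\mc_k(I)_n$ from $k\le0$, $n$ and the weights, all written in binary, is $\#P$-hard.
\end{corollary}

\begin{proof}
By Narayanan \cite[Theorem 1]{nar}, computing the Kostka numbers $K_{(a,b),\mu}$ of shapes with two rows is $\#P$-complete. Such a number is the multiplicity of $\Sym^{a-b}\C^2$ in $\bigotimes\Sym^{\mu_i}\C^2$. We may assume that $\mu$ has at least two parts, all of them $\le a$, as the other cases are trivial. Now apply Proposition \ref{pneg} with $c=a$ and $d=(\mu,a-b)$.
\end{proof}

In contrast, \eqref{elee} is $(m-2)!$ times a coefficient of a product of $m+2$ polynomials of degree $\le m-2$, so it can be evaluated in polynomial time. The corollary does not rule out a basis of some other form for a fixed $k<0$, and we leave that problem open.

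\section{Appendix: Some facts on functions attached to trees}
\label{sapp}

The material here is known. The spaces $\mA(J)$ form the dual of the Lie operad, in the description by graphs due to Sinha and Walter \cite{sw}. Lemma \ref{linj} is a case of the partial fraction decompositions of Brion and Vergne \cite{bv}; see also \cite{bdhk}. We include short proofs.

For a partition $J=A\sqcup B$ into non-empty sets, define $\cut_A:\mA(J)\to\mA(A)\otimes\mA(B)$ by
$$\cut_A\omega=\lim_{u\to\infty}u\,\omega(z_A+u,z_B).$$
Up to sign, this deletes the edge of $\Gamma$ between $A$ and $B$ if there is just one, and it kills $\omega_\Gamma$ otherwise. The {\em chain} $j_1\cdots j_r$ is the function $\prod(z_{j_{i+1}}-z_{j_i})^{-1}$.

\begin{lemma}\label{lapp}
\begin{enumerate}
\item The chains starting at a given $b\in J$ form a basis of $\mA(J)$.
\item For $\emptyset\ne A\subseteq J$, multiplication gives an isomorphism
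$$\bigoplus_p\mA(A)\otimes\bigotimes_{a\in A}\mA(p^{-1}(a))\to\mA(J),$$
where $p$ runs through the retractions $J\to A$.
\item If $\#J\ge2$ and $\cut_{\{j\}}\omega=0$ for all $j\in J$, then $\omega=0$.
\item For a vector space $M$, the map $M^{\otimes r}\to\mA(\{1,\dots,r\})\otimes_{\Sigma_r}M^{\otimes r}$ given by the chain $1\cdots r$ restricts to an isomorphism from the Lie polynomials of length $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $J$. By \eqref{epf} and the uniqueness of partial fractions in the last variable, $\mA(J)$ has a basis given by the trees in which each vertex but the first is joined to exactly one earlier vertex. Placing $A$ first gives (2). We also get $\dim\mA(J)=(\#J-1)!$.

For $j\ne b$, $\cut_{\{j\}}$ shortens the chains from $b$ which end at $j$, and kills the other chains from $b$. By induction these chains are independent, which gives (1) and (3).

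In general, $\cut_{\{j\}}$ removes a final $j$ from a chain with the sign $+$, and an initial $j$ with the sign $-$. So it takes the shuffle product of two non-empty sequences to a shorter such product, up to sign, or to $0$. By (3) and induction, shuffle products of chains vanish. By Ree's theorem \cite[Theorem 3.1]{reut}, the Lie polynomials form a complement to the shuffle products. So the multilinear Lie polynomials map onto $\mA(J)$. Both spaces have dimension $(\#J-1)!$, and (4) follows.
\end{proof}

\begin{lemma}\label{linj}
The map $\bigoplus_\pi\bigotimes_{J\in\pi}\big(\mL(J)/\lambda\mL(J)\otimes\C[t]\big)\to\mc(I)$, defined as in \eqref{eiso}, is injective.
\end{lemma}

\begin{proof}
Order $I$. A basis of $\mL(J)/\lambda\mL(J)$ is given by the chains $j_0\cdots j_p$ with $j_0=\min J$, multiplied by the monomials in the $\lambda_{\{j_i,\dots,j_p\}}$, $i\ge1$. Thus a basis element of the source determines a forest $\Gamma$ of such chains. Its image is a non-zero multiple of
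$$\prod_{J\in\pi}\bar z_J^{\,a_J}\prod_{e\in\Gamma}u_e^{-p_e},\qquad a_J\ge0,\quad p_e\ge1,$$
where $u_e$ is the difference of the variables at the ends of $e$.

Given a linear relation among these functions, choose a forest $\Gamma$ in it with the largest number of edges. Let $g$ be the sum of the terms belonging to $\Gamma$. Multiply the relation by any polynomial. Then, for each chain of $\Gamma$, take the residues in $z_{j_1},z_{j_2},\dots$ at $z_{j_0}$, in this order. The terms of a forest $\Gamma'$ are killed unless each $j_i$ is joined in $\Gamma'$ to one of $j_0,\dots,j_{i-1}$. By maximality, this forces $\Gamma'=\Gamma$.

On the terms of $\Gamma$, the iterated residue takes the coefficient of $\prod u_e^{-1}$ in the coordinates $u_e,z_{j_0}$. As the polynomial was arbitrary, $g$ is a sum of functions each of which is regular along some $u_e=0$. In the coordinates $u_e,\bar z_J$, however, every monomial of $g$ has a pole in every $u_e$. Hence $g=0$, a contradiction.
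\end{proof}

\end{document}
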